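# A necessary and sufficient condition for the quenched spectral gap of random countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stadlbauer proved exponential convergence in the Ruelle–Perron–Frobenius theorem for random countable Markov shifts with big images and preimages. We remove both combinatorial hypotheses and determine exactly when there is a spectral gap. Over any ergodic base, the transfer operators have a gap on bounded Lipschitz functions if and only if deleting finitely many letters lowers their growth rate. They have a gap on some weighted Lipschitz space if and only if lowering the potential on finitely many letters lowers the pressure. The second statement is a random version of the Cyr–Sarig theorem. The random constants in the estimates are tempered.

## 1. Setting and previous results

### 1.1 Setting

Let $\theta$ be an ergodic automorphism of a probability space $(\Omega,\mathcal F,\mathbb P)$. We are given nonempty alphabets $W_\omega\subset\mathbb N$ and $0$–$1$ matrices $(\alpha^\omega_{ij})_{i\in W_\omega,\,j\in W_{\theta\omega}}$, measurable in $\omega$ and without zero rows or columns. Put
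$$X_\omega=\{x=(x_0,x_1,\dots):\ \alpha^{\theta^i\omega}_{x_ix_{i+1}}=1\text{ for all }i\ge0\},$$
and let $T:X_\omega\to X_{\theta\omega}$ be the shift.

A letter $a$ is a *state* if $\Omega_a=\{\omega:a\in W_\omega\}$ has positive measure. After discarding a null set, all letters that occur are states. We write $[a]=\{x_0=a\}$, and $1_a$, $1_F$ for the indicators of $\{x_0=a\}$, $\{x_0\in F\}$.

Fix $r\in(0,1)$ and let $d(x,y)=r^{\min\{i:x_i\ne y_i\}}$. Let $\mathcal B_\omega$ be the space of bounded Lipschitz functions on $X_\omega$, with norm $\|f\|_L=\|f\|_\infty+\operatorname{Lip}(f)$. This norm is submultiplicative, and $\|1_F\|_L\le2$.

A finite random variable $C\ge0$ is *tempered* if $|n|^{-1}\log^+C(\theta^n\omega)\to0$ almost surely as $n\to\pm\infty$. This holds, for instance, if $\log^+C\in L^1$.

Let $\varphi=(\varphi_\omega)$ be a measurable real potential. **Throughout we assume the following two conditions.**

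* **(Mix)** For all states $a,b$ there is a finite random variable $N_{ab}$ with this property: if $a\in W_\omega$, $n\ge N_{ab}(\omega)$ and $b\in W_{\theta^n\omega}$, then some $x\in X_\omega$ has $x_0=a$ and $x_n=b$.
* **(Höl)** There is a tempered $\kappa$ such that $|\varphi_\omega(x)-\varphi_\omega(y)|\le\kappa(\omega)d(x,y)$ whenever $x_0x_1=y_0y_1$.

The transfer operators are
$$\mathcal L_\omega f(x)=\sum_{y\in X_\omega,\ Ty=x}e^{\varphi_\omega(y)}f(y),\qquad \mathcal L^n_\omega=\mathcal L_{\theta^{n-1}\omega}\cdots\mathcal L_\omega .$$
We write $\mathcal L_{\psi,\omega}$ for the operator of another potential $\psi$.

A *weight* is a measurable family $V_\omega:X_\omega\to(0,\infty)$ such that $|\log V_\omega(x)-\log V_\omega(y)|\le\kappa_V(\omega)d(x,y)$ whenever $x_0=y_0$, with $\kappa_V$ tempered.

An *RPF triple* $(\lambda,h,\mu)$ consists of a random variable $\lambda>0$ with $\log\lambda\in L^1$, a weight $h$, and a measurable family of fully supported Borel measures $\mu_\omega$ on $X_\omega$, such that
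$$\mathcal L_\omega h_\omega=\lambda_\omega h_{\theta\omega},\qquad \mathcal L_\omega^*\mu_{\theta\omega}=\lambda_\omega\mu_\omega,\qquad\mu_\omega(h_\omega)=1 .$$
We put $\Lambda_n(\omega)=\prod_{i=0}^{n-1}\lambda_{\theta^i\omega}$ and $\hat{\mathcal L}^n_\omega=\Lambda_n(\omega)^{-1}\mathcal L^n_\omega$. All statements about $\omega$ hold almost surely.

### 1.2 Previous results

Finite alphabets were treated by Bogenschütz–Gundlach [2] and Kifer [10]. The countable theory began with Denker–Kifer–Stadlbauer [4] and Stadlbauer [15].

The theorem we improve is Stadlbauer's [16, Theorem 4.1]. Write $\operatorname{var}_1\varphi_\omega=\sup_{x_0=y_0}|\varphi_\omega(x)-\varphi_\omega(y)|$. The theorem assumes $\kappa\in L^1$, $\int\|\log\mathcal L_\omega1\|_\infty\,d\mathbb P<\infty$, and big images and preimages for some finite set $I$:

* **(BI)** For a positive-measure set of $\omega$, every letter of $W_\omega$ has a successor in $I$, and $\operatorname{var}_1\varphi_\omega<\infty$.
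* **(BP)** For a positive-measure set of $\omega$, every letter of $W_{\theta\omega}$ has a predecessor in $I$, and $\operatorname{var}_1\varphi_\omega<\infty$.

It gives an RPF triple, a number $s<1$ and an almost surely finite $C$ with
$$\Big\|\frac{\hat{\mathcal L}^n_\omega f}{h_{\theta^n\omega}}-\mu_\omega(f)\Big\|_L\le C(\omega)s^n\|f\|_L .\tag{1}$$

Later work gives other sufficient conditions.

* Mayer and Urbański [12] treat a class of locally compact shifts without big images. They assume uniform mixing, uniform summability, finite range, bounded access and a quantitative smallness condition. They obtain a gap with a deterministic constant.
* Ligonnière [11] treats ergodic products of positive kernels under a Doeblin-type minorisation on the whole state space.
* Hafouta [8] obtains moment bounds on the constant for Markov kernels with a random Doeblin condition in a mixing environment.
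* Atnip, Froyland, González-Tokman and Vaienti [1] treat countably branched interval maps with a covering condition and contracting potentials.

For a *deterministic* shift the complete answer is known. Cyr and Sarig [3] proved that a spectral gap on a suitable Banach space is equivalent to strong positive recurrence in the sense of Sarig [14]. For matrices, this property means that lowering finitely many entries lowers the spectral radius; see Swart [17]. To my knowledge, no necessary and sufficient condition was known for random shifts.

## 2. New results

**Definition.** The potential $\varphi$ has a *spectral gap with weight $V$* if there are an RPF triple, a number $s\in(0,1)$ and a tempered $C$ such that $\mu_\omega(V_\omega)=1$, $\|h_\omega/V_\omega\|_L\le C(\omega)$, and
$$\Big\|\frac{\hat{\mathcal L}^n_\omega f-\mu_\omega(f)h_{\theta^n\omega}}{V_{\theta^n\omega}}\Big\|_L\le C(\omega)s^n\Big\|\frac f{V_\omega}\Big\|_L\qquad(n\ge0,\ f/V_\omega\in\mathcal B_\omega).\tag{2}$$

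### The unweighted space

For the first theorem we assume
$$\int\log^+\|\mathcal L_\omega1\|_\infty\,d\mathbb P<\infty.\tag{Int}$$
For finite $F\subset\mathbb N$ put $\mathcal L_{F,\omega}f=\mathcal L_\omega(1_{F^c}f)$. Kingman's theorem gives constants in $[-\infty,\infty)$,
$$\chi=\lim_n\tfrac1n\log\|\mathcal L^n_\omega1\|_\infty,\qquad \chi_F=\lim_n\tfrac1n\log\|\mathcal L^n_{F,\omega}1\|_\infty .$$

**Theorem A.** *Under (Int), the following are equivalent.*

1. *$\chi_F<\chi$ for some finite $F$.*
2. *$\chi_{\{a\}}<\chi$ for every state $a$.*
3. *$\varphi$ has a spectral gap with weight $1$.*

*In this case $\int\log\lambda\,d\mathbb P=\chi$. The pair $(\lambda,\mu)$ is the only solution of $\mathcal L^*_\omega\mu_{\theta\omega}=\lambda_\omega\mu_\omega$ in random probability measures. Every measurable solution $h'_\omega\in\mathcal B_\omega$ of $\mathcal L_\omega h'_\omega=\lambda_\omega h'_{\theta\omega}$ is a constant multiple of $h$.*

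### The general case

We now drop (Int); even $\mathcal L_\omega1=\infty$ is allowed. Fix a state $a$. For $\omega,\theta^n\omega\in\Omega_a$ put
$$Z_n(\omega)=\sup_{[a]}\mathcal L^n_\omega1_a .$$
The *pressure* $P(\varphi)\in[-\infty,\infty]$ is the infimum of those $p\in\mathbb R$ for which there are $M<\infty$ and $E\subset\Omega_a$ of positive measure with
$$Z_n(\omega)\le Me^{pn}\qquad\text{whenever } n\ge 0\text{ and }\omega,\theta^n\omega\in E .\tag{3}$$
Lemma 6 shows that $P(\varphi)$ does not depend on $a$. It also shows that, if $P(\varphi)<\infty$, it equals the relative Gurevich pressure of [4, 16] whenever the limit defining the latter exists.

We call $\varphi$ *strongly positively recurrent* (SPR) if $P(\varphi-1_F)<P(\varphi)$ for some finite $F$.

**Theorem B.** *The following are equivalent.*

1. *$\varphi$ is SPR.*
2. *$P(\varphi-1_a)<P(\varphi)$ for every state $a$.*
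3. *$\varphi$ has a spectral gap with some weight.*
4. *There are an RPF triple, a state $a$, a set $E\subset\Omega_a$ of positive measure, and constants $M<\infty$, $s\in(0,1)$ such that, with $Y=[a]$,*
$$\big\|1_Y\big(\hat{\mathcal L}^n_\omega f-\mu_\omega(f)h_{\theta^n\omega}\big)\big\|_L\le Ms^n\|f\|_L\tag{4}$$
*whenever $n\ge1$, $\omega,\theta^n\omega\in E$, and $f\in\mathcal B_\omega$ vanishes off $Y$.*

*In this case $\int\log\lambda\,d\mathbb P=P(\varphi)$.*

### Consequences

**Corollary C.** *Assume (Int) and $\chi>-\infty$.*

*(i) Suppose that $\inf_{F\text{ finite}}\|\mathcal L_\omega1_{F^c}\|_\infty=0$ on a set of positive measure. Then $\varphi$ has a spectral gap with weight $1$. In particular, (BI) suffices, without (BP).*

*(ii) Suppose that $\varphi$ has a spectral gap with weight $1$ and that (BP) holds. Then it has a spectral gap with weight $h$. If also $\inf\mathcal L_\omega1>0$ almost surely, then (1) holds.*

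The integrability assumption of [16] implies (Int), $\chi>-\infty$ and $\inf\mathcal L_\omega1>0$. Thus (1) is a special case, now with $\kappa$ merely tempered.

Over an ergodic base, part (i) also covers the systems of [12], with a tempered constant in place of a deterministic one. We do not claim the uniform or moment bounds that [12] and [8] obtain under their additional hypotheses.

**Corollary D.**

*(i) If $\varphi$ is SPR, then $\nu_\omega=h_\omega\mu_\omega$ defines an ergodic invariant probability measure. Moreover, there are a tempered $C$ and $s<1$ such that, for $f\in\mathcal B_\omega$ and bounded measurable $g$ on $X_{\theta^n\omega}$,*
$$|\nu_\omega(f\cdot g\circ T^n)-\nu_\omega(f)\nu_{\theta^n\omega}(g)|\le C(\omega)s^n\|f\|_L\|g\|_\infty .$$

*(ii) Among potentials satisfying (Höl), the SPR property is open for the distance $\int\|\varphi_\omega-\psi_\omega\|_\infty\,d\mathbb P$.*

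*(iii) Suppose $P(\varphi)<\infty$. Suppose also that some $E\subset\Omega_a$ of positive measure, with first return time $\tau$, satisfies $\int_E\log^-\inf_{[a]}\mathcal L_\omega^{\tau(\omega)}1_a\,d\mathbb P<\infty$. Then for every $\varepsilon\in(0,1]$ there is a finite $F$ such that $\varphi+\varepsilon1_F$ is SPR.*

So within the class described in (iii), the potentials with a weighted spectral gap form an open and dense set.

### Method

Without big images we have no eigenfunction with which to normalise the operators, so the coupling of [16] is unavailable. Instead we estimate the $2\times2$ minors of the unnormalised cocycle. We split time into long windows. In each window, the paths that visit a finite core both early and late give an operator comparable to one of rank one. Rank-one operators contribute nothing to minors, while paths that miss the core in many windows are exponentially negligible.

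Several ingredients are classical. Splitting off a rank-one part in a cone of log-Hölder functions is a form of Doeblin's argument. Exterior powers are used as in proofs of the multiplicative ergodic theorem [13]. Two-copy arguments appear for pinning models in [7]. The construction of a subinvariant function from a Green function follows Vere-Jones [18].

## 3. Preliminaries

Terms $o(n)$ may depend on $\omega$, but never on the test function. For a positive operator $\mathcal A$ we write $|\mathcal A|=\|\mathcal A1\|_\infty$, and we put $A_n(\omega)=|\mathcal L^n_\omega|$.

All suprema below are measurable. Suprema over points can be taken over the lexicographically least points of cylinders. Operator norms can be computed on a countable family of functions. Indeed, Lipschitz functions extend to $\mathbb N^{\mathbb N}$ with the same bounds, and the functions with given sup and Lipschitz bounds form a compact metrisable set under pointwise convergence.

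Sums and products of tempered variables are tempered. If $C$ is tempered and $0<\rho<1$, then $\sum_{k\in\mathbb Z}\rho^{|k|}C\circ\theta^k$ is tempered. The next lemma is also standard.

**Lemma 1.**

*(a) Let $C\ge1$ be finite and measurable. If $\log C-\log C\circ\theta$ is bounded above, or below, by an integrable function, then $C$ is tempered.*

*(b) Let $e_n\ge0$ satisfy $e_{n+m}\le e_n\cdot e_m\circ\theta^n$ and $\log^+e_1\in L^1$. Then the exponent $\eta=\lim\frac1n\log e_n$ exists and equals $\inf_n\frac1n\int\log e_n\,d\mathbb P$. For every real $\beta>\eta$ there is a tempered $C_\beta$ with $e_n\le C_\beta e^{\beta n}$ for all $n\ge1$.*

*Proof.* (a) By Birkhoff's theorem, $n^{-1}\log C(\theta^{\pm n}\omega)$ converges almost surely in $[-\infty,\infty]$. It also converges to $0$ in probability.

(b) The first assertion is Kingman's theorem [9]. The finite variable $C_\beta=\max(1,\sup_ne^{-\beta n}e_n)$ satisfies $C_\beta\le\max(1,e^{-\beta}e_1)\,C_\beta\circ\theta$. Apply (a). ∎

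Put $K(\omega)=\sum_{k\ge1}r^k\kappa(\theta^{-k}\omega)$. This variable is tempered, and $K\circ\theta=r(\kappa+K)$. Let $x,y\in X_{\theta^n\omega}$ have $x_0=y_0$. They have the same admissible prefixes $w$ of length $n$, and (Höl) gives, for the Birkhoff sums,
$$|S_n\varphi(wx)-S_n\varphi(wy)|\le K(\theta^n\omega)\,d(x,y).\tag{5}$$

For $t\ge0$, let $\mathcal C_\omega(t)$ be the convex cone of bounded functions $f\ge0$ on $X_\omega$ with
$$f(x)\le e^{(K(\omega)+t)d(x,y)}f(y)\qquad\text{whenever }x_0=y_0 .$$
Put $\mathcal C_\omega=\mathcal C_\omega(1)$. We use three immediate facts.

* Multiplication by the indicator of a set of letters preserves each cone.
* Under (Int), $\mathcal L_\omega\mathcal C_\omega(t)\subset\mathcal C_{\theta\omega}(rt)$. This follows from (Höl) and $K\circ\theta=r(\kappa+K)$.
* If $\|f\|_L\le1$, then $f+2\in\mathcal C_\omega$.

**Lemma 2.** *Let $\delta(\omega)=(1-r)/(4K(\omega)+4)$. If $u,v\in\mathcal C_\omega(r)$ and $v\le u$, then $u-\delta(\omega)v\in\mathcal C_\omega$.*

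*Proof.* Clearly $g=u-\delta v\ge0$. Let $x_0=y_0$ and $d=d(x,y)$. Then
$$\begin{aligned}e^{(K+1)d}g(y)-g(x)&\ge u(y)\big(e^{(K+1)d}-e^{(K+r)d}\big)-\delta v(y)\big(e^{(K+1)d}-e^{-(K+r)d}\big)\\&\ge u(y)\,e^{(K+1)d}\,d\,\big(\tfrac{1-r}2-2\delta(K+1)\big)=0 .\end{aligned}$$
We used $1-e^{-t}\ge t/2$ on $[0,1]$ and $1-e^{-t}\le t$. ∎

Put $\hat K=K+2$ and define the adapted norm $\|f\|_\omega=\|f\|_\infty+\operatorname{Lip}(f)/\hat K(\omega)$. Then $\|f\|_\omega\le\|f\|_L\le\hat K(\omega)\|f\|_\omega$.

**Lemma 3.** *Under (Int),*
$$\|\mathcal L^n_\omega f\|_{\theta^n\omega}\le A_n(\omega)\Big(2\|f\|_\infty+\frac{r^n\operatorname{Lip}(f)}{\hat K(\theta^n\omega)}\Big)\le2A_n(\omega)\|f\|_\omega .$$

*Proof.* Suppose $x_0=y_0$. Then (5) and $|e^u-e^v|\le|u-v|(e^u+e^v)/2$ give
$$|\mathcal L^n_\omega f(x)-\mathcal L^n_\omega f(y)|\le A_n(\omega)\big(r^n\operatorname{Lip}(f)+K(\theta^n\omega)\|f\|_\infty\big)d(x,y).$$
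If $x_0\ne y_0$, then $d(x,y)=1$ and the difference is at most $2A_n(\omega)\|f\|_\infty$. This proves the first inequality. The second follows from $\hat K(\theta^n\omega)\ge r^n\hat K(\omega)$. ∎

## 4. The estimate on minors

Define
$$\Delta_n(\omega)=\sup_{\|f\|_L\le1}\ \sup_{x,y}\big|\mathcal L^n_\omega f(x)\,\mathcal L^n_\omega1(y)-\mathcal L^n_\omega f(y)\,\mathcal L^n_\omega1(x)\big| .$$

**Proposition 4.** *Assume (Int) and $\chi_F<\chi$ for a finite $F$. Then there is $c>0$ such that $\Delta_n(\omega)\le e^{(2\chi-c)n+o(n)}$.*

*Proof.* The hypotheses make $\chi$ finite. We may assume that $F$ consists of states.

**Step 1: a core with bounded mixing times.** For an integer $N$, define the *core*
$$F_\omega=\begin{cases}F\cap W_\omega&\text{if }N_{bb'}(\omega)\le N\text{ for all }b,b'\in F,\\ \emptyset&\text{otherwise.}\end{cases}$$
Put $\mathcal K_\omega f=\mathcal L_\omega(1_{F_\omega^c}f)$.

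Choose $n$ with $\frac1n\int\log|\mathcal L^n_{F,\omega}|\,d\mathbb P<\chi$. As $N\to\infty$, the functions $\log|\mathcal K^n_\omega|$ decrease to $\log|\mathcal L^n_{F,\omega}|$, and they are bounded above by $\log^+A_n\in L^1$. By monotone convergence and Lemma 1(b), we can fix $N$ so that the exponent $\chi'$ of $|\mathcal K^n_\omega|$ is less than $\chi$. Fix $\gamma>0$ with $\chi'+\gamma<\chi$.

**Step 2: windows.** Let $L\ge N$ and $\ell=3L$. Say that $y\in X_\omega$ visits the core at time $i$ if $y_i\in F_{\theta^i\omega}$. Write
$$\mathcal M_\omega:=\mathcal L^\ell_\omega=\mathcal G_\omega+\mathcal D_\omega .$$
Here $\mathcal G_\omega$ sums over the preimages that visit the core at some time in $[0,L)$ and at some time in $[2L,3L)$, and $\mathcal D_\omega$ sums over the remaining preimages.

Both operators are finite sums of compositions of transfer operators and multiplications by indicators of sets of letters. So both are positive and map $\mathcal C_\omega$ into $\mathcal C_{\theta^\ell\omega}(r)$. Moreover,
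$$|\mathcal D_\omega|\le|\mathcal K^L_\omega|\,A_{2L}(\theta^L\omega)+A_{2L}(\omega)\,|\mathcal K^L_{\theta^{2L}\omega}| .\tag{6}$$

Put $z=e^{\gamma L}$ and $w(\omega)=z^{-1/4}|\mathcal G_\omega+z\mathcal D_\omega|$. We have
$$A_\ell\le|\mathcal G+z\mathcal D|\le A_\ell+z|\mathcal D|.$$
By (6), the choice of $\gamma$ and the invariance of $\mathbb P$,
$$\tfrac1\ell\log w\to\chi-\tfrac{\gamma}{12}\quad\text{in probability as }L\to\infty .$$
Also $\frac1\ell\log w\le\frac\gamma4+\frac1\ell\sum_{i<\ell}\log^+A_1\circ\theta^i$, and these upper bounds are uniformly integrable. We can therefore fix $L$ with
$$\int\log w\,d\mathbb P<\ell\chi .\tag{7}$$
The function $\log w$ is integrable, since it differs from $\log A_\ell$ by a bounded amount.

**Step 3: $\mathcal G$ is comparable to an operator of rank one.** For linear operators between bounded functions on two fibres, write $\mathcal A\preceq\mathcal A'$ if $\mathcal A'-\mathcal A$ maps the cone $\mathcal C$ of the first fibre into that of the second. We claim that there are a measurable $\epsilon(\omega)\in(0,1)$ and operators $\mathcal R_\omega$ of rank at most one with
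$$0\preceq\epsilon(\omega)\mathcal G_\omega\preceq\mathcal R_\omega\preceq\mathcal G_\omega .\tag{8}$$

Consider the finite sets
$$J=\{(i,b):0\le i<L,\ b\in F_{\theta^i\omega}\},\qquad J'=\{(j,b'):2L\le j<3L,\ b'\in F_{\theta^j\omega}\}.$$
If either is empty, then $\mathcal G_\omega=0$, and we take $\mathcal R_\omega=0$ and $\epsilon=1/2$. Otherwise, decompose according to the first and last visits to the core in $[0,\ell)$:
$$\mathcal G_\omega=\sum_{(i,b)\in J}\ \sum_{(j,b')\in J'}H'_{jb'}\,\mathcal L^{j-i}_{\theta^i\omega}\,H_{ib},$$
where
$$H_{ib}f=1_b\,\mathcal K^i_\omega f,\qquad H'_{jb'}f=\mathcal K^{\ell-j-1}_{\theta^{j+1}\omega}\mathcal L_{\theta^j\omega}(1_{b'}f).$$

Choose points $\xi_{ib}\in[b]\subset X_{\theta^i\omega}$. For $f\in\mathcal C_\omega$, the function $H_{ib}f$ lies in $\mathcal C_{\theta^i\omega}$. So it agrees with $H_{ib}f(\xi_{ib})\,1_b$ up to a factor $e^{\pm(K(\theta^i\omega)+1)}$.

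Next, $j-i>N\ge N_{bb'}(\theta^i\omega)$. By (Mix), the function $\mathcal L^{j-i}_{\theta^i\omega}1_b$ is positive on $[b']$. Since it belongs to the cone, it lies between two positive constants there.

Hence there is a measurable $\Gamma=\Gamma(\omega)\ge1$ such that
$$\Gamma^{-1}\pi(f)\,g\le\mathcal G_\omega f\le\Gamma\,\pi(f)\,g\qquad(f\in\mathcal C_\omega),$$
where $\pi(f)=\sum_JH_{ib}f(\xi_{ib})$ and $g=\sum_{J'}H'_{jb'}1\in\mathcal C_{\theta^\ell\omega}(r)$.

Put $\delta=\delta(\theta^\ell\omega)$ and $\mathcal R_\omega f=\delta\Gamma^{-1}\pi(f)g$. Lemma 2 with $u=\mathcal G_\omega f$ and $v=\Gamma^{-1}\pi(f)g$ gives $\mathcal R_\omega\preceq\mathcal G_\omega$. Lemma 2 with $u=\mathcal R_\omega f$ and $v=\delta\Gamma^{-2}\mathcal G_\omega f$ gives the middle inequality of (8), with $\epsilon=\delta^2\Gamma^{-2}$.

**Step 4: placing the windows.** Fix $\epsilon_0\in(0,1)$ with $\mathbb P(\epsilon<\epsilon_0)<1/(4\ell)$.

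The map $\theta^\ell$ need not be ergodic. However, for each $0\le k<\ell$ the averages of $\log w$ along the $\theta^\ell$-orbit of $\theta^k\omega$ converge, and the mean of these $\ell$ limits is $\int\log w\,d\mathbb P$. Choose $k=k(\omega)$ for which the limit is at most $\int\log w\,d\mathbb P$.

Write $\mathcal M_j,\mathcal G_j,\mathcal D_j,\mathcal R_j,\epsilon_j,w_j$ for the objects at $\theta^{k+(j-1)\ell}\omega$. By Birkhoff's theorem for $\theta$, for all large $m$ at most $m/4$ of the indices $j\le m$ have $\epsilon_j<\epsilon_0$. We consider such $m$ and put $\mathcal M^{(m)}=\mathcal M_m\cdots\mathcal M_1$.

**Step 5: two copies.** Write $(u\otimes v)(x,y)=u(x)v(y)$ and $u\wedge v=u\otimes v-v\otimes u$. Give algebraic tensor products the cone of finite sums of terms $u\otimes v$ with $u,v\in\mathcal C$, and define $\preceq$ accordingly. Elements of this cone are nonnegative functions. By telescoping, inequalities between operators that are $\succeq0$ can be composed and tensored.

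Put $\mathcal U_j=\mathcal M_j\otimes\mathcal M_j-\mathcal R_j\otimes\mathcal R_j$. Since $\mathcal R_j$ has rank at most one, $\mathcal U_j(u\wedge v)=\mathcal M_ju\wedge\mathcal M_jv$. Therefore
$$\mathcal M^{(m)}u\wedge\mathcal M^{(m)}v=\mathcal U_m\cdots\mathcal U_1(u\otimes v)-\mathcal U_m\cdots\mathcal U_1(v\otimes u).\tag{9}$$
By (8),
$$0\preceq\mathcal U_j\preceq(1-\epsilon_j^2)\,\mathcal G_j\otimes\mathcal G_j+\mathcal G_j\otimes\mathcal D_j+\mathcal D_j\otimes\mathcal G_j+\mathcal D_j\otimes\mathcal D_j .$$

For $S\subset\{1,\dots,m\}$, let $\mathcal M_S$ be the ordered product whose $j$-th factor is $\mathcal D_j$ if $j\in S$ and $\mathcal G_j$ otherwise. Multiplying out gives
$$0\preceq\mathcal U_m\cdots\mathcal U_1\preceq\sum_{S,S'}\ \prod_{j\notin S\cup S'}(1-\epsilon_j^2)\ \mathcal M_S\otimes\mathcal M_{S'} .$$
If $\#S,\#S'\le m/4$, the coefficient is at most $(1-\epsilon_0^2)^{m/4}$. All other coefficients are at most $1$. Furthermore $\sum_S\mathcal M_S=\mathcal M^{(m)}$, and
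$$\Big|\sum_{\#S>m/4}\mathcal M_S\Big|\le z^{-m/4}\Big|\sum_Sz^{\#S}\mathcal M_S\Big|\le\prod_{j=1}^mw_j .$$
For $u,v\in\mathcal C_{\theta^k\omega}$, both terms on the right of (9) are nonnegative. We conclude that
$$\|\mathcal M^{(m)}u\wedge\mathcal M^{(m)}v\|_\infty\le\|u\|_\infty\|v\|_\infty\Big((1-\epsilon_0^2)^{m/4}|\mathcal M^{(m)}|^2+2|\mathcal M^{(m)}|\prod_{j=1}^mw_j\Big).$$

Given $\|f\|_L\le1$, take $u=\mathcal L^k_\omega(f+2)$ and $v=\mathcal L^k_\omega1$. Adding $2$ to $f$ does not change the minor in the definition of $\Delta_n$. Also $|\mathcal M^{(m)}|=A_{\ell m}(\theta^k\omega)=e^{\ell m\chi+o(m)}$. This proves the proposition for $n=k+\ell m$, with
$$c=\tfrac1\ell\min\Big(-\tfrac14\log(1-\epsilon_0^2),\ \ell\chi-\int\log w\,d\mathbb P\Big),$$
which is positive by (7).

For the remaining $n$, use $\Delta_{n+1}(\omega)\le A_1(\theta^n\omega)^2\Delta_n(\omega)$ and the temperedness of $A_1$. ∎

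## 5. Proof of Theorem A

The implication 2 ⇒ 1 is trivial.

### 5.1 The implication 1 ⇒ 3

**The conformal measure.** Choose measurably $\xi_n\in X_{\theta^n\omega}$ with $\mathcal L^n_\omega1(\xi_n)\ge A_n(\omega)/2$. Define probability measures on $X_\omega$ by
$$m_n(f)=\frac{\mathcal L^n_\omega f(\xi_n)}{\mathcal L^n_\omega1(\xi_n)}.$$
By the definition of $\Delta_n$,
$$\|\mathcal L^n_\omega(f-m_n(f))\|_\infty\le\frac{2\Delta_n}{A_n}\|f\|_L .$$
Apply $\mathcal L_{\theta^n\omega}$ and evaluate at $\xi_{n+1}$. Proposition 4 gives
$$|m_{n+1}(f)-m_n(f)|\le\frac{4A_1(\theta^n\omega)\Delta_n}{A_nA_{n+1}}\|f\|_L\le e^{-cn+o(n)}\|f\|_L .$$
The probability measures on a complete separable metric space are complete in the bounded Lipschitz metric [5, §11.5]. So $m_n$ converges to a probability measure $\mu_\omega$. With $Q_\omega f=f-\mu_\omega(f)$, the last two displays give
$$\|\mathcal L^n_\omega Q_\omega f\|_\infty\le e^{(\chi-c)n+o(n)}\|f\|_L .\tag{10}$$

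Consequently, for $f\in\mathcal B_\omega$, we have $\mu_\omega(f)=0$ if and only if $\limsup\frac1n\log\|\mathcal L^n_\omega f\|_\infty<\chi$. This property is preserved by $\mathcal L_\omega$, so $\mu_{\theta\omega}(\mathcal L_\omega Q_\omega f)=0$. In other words,
$$\mathcal L^*_\omega\mu_{\theta\omega}=\lambda_\omega\mu_\omega,\qquad\lambda_\omega=\mu_{\theta\omega}(\mathcal L_\omega1)\in(0,A_1(\omega)] .$$

**The exponent on the kernel of $\mu$.** Let $e_n(\omega)$ be the operator norm of $\mathcal L^n_\omega Q_\omega$ in the adapted norms. Since $Q_{\theta^n\omega}\mathcal L^n_\omega Q_\omega=\mathcal L^n_\omega Q_\omega$, this sequence is submultiplicative. By Lemma 3, $e_n\le4A_n$. Let $\eta$ be its exponent.

Apply the first inequality of Lemma 3, at $\theta^n\omega$, to $\mathcal L^n_\omega Q_\omega f$. Using (10), we obtain
$$e_{2n}(\omega)\le A_n(\theta^n\omega)\Big(e^{(\chi-c)n+o(n)}+4r^nA_n(\omega)\hat K(\theta^n\omega)\Big).$$
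Since $\frac1n\log A_n\circ\theta^n\to\chi$ in probability, it follows that $\eta<\chi$. By Lemma 1(b), for every $\beta>\eta$ there is a tempered $C_\beta$ with
$$e_n\le C_\beta e^{\beta n}\qquad(n\ge0).\tag{11}$$

**The eigenvalue.** Put $v_\omega=\mathcal L_\omega1$. Then $\|v_\omega\|_{\theta\omega}\le2A_1(\omega)$, which is tempered. Iterating the identity $\mathcal L_\omega1=\lambda_\omega+Q_{\theta\omega}v_\omega$ gives
$$\mathcal L^n_\omega1=\Lambda_n(\omega)+\sum_{k=1}^n\Lambda_{k-1}(\omega)\,\mathcal L^{n-k}_{\theta^k\omega}Q_{\theta^k\omega}v_{\theta^{k-1}\omega}.\tag{12}$$

We have $\log^+\lambda\in L^1$ and $\Lambda_n=\mu_{\theta^n\omega}(\mathcal L^n_\omega1)\le A_n$. Hence $\int\log\lambda\,d\mathbb P\le\chi$. If the inequality were strict, we could choose $\beta<\chi$ larger than both $\eta$ and $\int\log\lambda\,d\mathbb P$. Then (11) and (12) would give $A_n\le e^{\beta n+o(n)}$, which is false. Thus $\log\lambda\in L^1$ and $\int\log\lambda\,d\mathbb P=\chi$.

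**The eigenfunction.** Formula (12) at $\theta^{-n}\omega$ reads
$$\hat{\mathcal L}^n_{\theta^{-n}\omega}1=1+\sum_{i=0}^{n-1}\frac{\mathcal L^i_{\theta^{-i}\omega}Q_{\theta^{-i}\omega}v_{\theta^{-i-1}\omega}}{\Lambda_{i+1}(\theta^{-i-1}\omega)} .$$
For $\eta<\beta<\chi$, the $i$-th term has norm at most $e^{(\beta-\chi)i+o(i)}$. So the left side converges in $\mathcal B_\omega$ to some $h_\omega\in\mathcal C_\omega(0)$. Passing to the limit gives $\mu_\omega(h_\omega)=1$ and $\mathcal L_\omega h_\omega=\lambda_\omega h_{\theta\omega}$. By Lemma 3,
$$1\le\|h_{\theta\omega}\|_{\theta\omega}\le2A_1(\omega)\lambda_\omega^{-1}\|h_\omega\|_\omega .$$
Lemma 1(a) shows that $\|h_\omega\|_\omega$ is tempered, and hence so is $\|h_\omega\|_L$.

**Positivity.** Since $0\ne h_\omega\in\mathcal C_\omega(0)$, the function $h_\omega$ is positive on some one-letter cylinder. So, given a state $b$, there are $a$ and $N$ such that
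$$\{\omega\in\Omega_a:\ h_\omega>0\text{ on }[a],\ N_{ab}(\omega)\le N\}$$
has positive measure. For almost every $\omega\in\Omega_b$, some $\theta^{-n}\omega$ with $n\ge N$ lies in this set. By (Mix), $h_\omega=\hat{\mathcal L}^n_{\theta^{-n}\omega}h_{\theta^{-n}\omega}>0$ on $[b]$. Thus $h$ is a weight, with $\kappa_h=K$.

Likewise, choose $a$ with $\mathbb P(\mu_\omega[a]>0)>0$, and let $U\subset X_\omega$ be a nonempty cylinder. For large $n$ with $\mu_{\theta^n\omega}[a]>0$, (Mix) gives $\mu_\omega(U)=\mu_{\theta^n\omega}(\hat{\mathcal L}^n_\omega1_U)>0$. So $(\lambda,h,\mu)$ is an RPF triple.

**The gap.** We have
$$\hat{\mathcal L}^n_\omega f-\mu_\omega(f)h_{\theta^n\omega}=\hat{\mathcal L}^n_\omega Q_\omega\big(f-\mu_\omega(f)h_\omega\big).$$
The $\|\cdot\|_L$-norm of this function is at most
$$\hat K(\theta^n\omega)\,\frac{e_n(\omega)}{\Lambda_n(\omega)}\,(1+\|h_\omega\|_\omega)\,\|f\|_L .$$
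Lemma 1(b), applied to $e_n/\Lambda_n$, gives $e_n/\Lambda_n\le C_0s_0^n$ with $C_0$ tempered and $s_0\in(0,1)$. For $s\in(s_0,1)$, the variable $\sup_{n\ge0}(s_0/s)^n\hat K\circ\theta^n$ is tempered. This proves (2) with $V=1$.

**Uniqueness.** Suppose $\mathcal L_\omega^*\mu'_{\theta\omega}=\lambda'_\omega\mu'_\omega$, where the $\mu'_\omega$ are probability measures. For $f\in\mathcal B_\omega$,
$$\frac{\mu'_\omega(f)}{\mu'_\omega(h_\omega)}=\frac{\mu'_{\theta^n\omega}(\hat{\mathcal L}^n_\omega f)}{\mu'_{\theta^n\omega}(h_{\theta^n\omega})} .$$
By recurrence, the denominator on the right stays away from $0$ along a subsequence. Along it, the right side tends to $\mu_\omega(f)$ by (2). Taking $f=1$ gives $\mu'_\omega(h_\omega)=1$. Hence $\mu'=\mu$ and $\lambda'=\lambda$.

If $h'$ is as in the theorem, then $\mu_\omega(h'_\omega)$ is $\theta$-invariant, so it equals a constant $t$. Apply (2) at points $\theta^{-n}\omega$ where $C\|h'\|_L$ stays bounded. This gives $h'=th$.

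### 5.2 The implication 3 ⇒ 2

The following lemma does not use (Int). We will use it again for Theorem B.

**Lemma 5.** *Let $(\lambda,h,\mu)$ be an RPF triple and $a$ a state. Let $Y$ denote either $[a]$ or the whole fibre. Suppose that $1_Yh_\omega\in\mathcal B_\omega$, and that (4) holds for this $Y$ and some $E\subset\Omega_a$ of positive measure. Then there are $c>0$ and $E'\subset E$ of positive measure such that, for almost every $\omega\in E'$,*
$$\limsup_{n\to\infty,\ \theta^n\omega\in E'}\frac1n\log\big\|1_Y\,\mathcal L^n_{\varphi-1_a,\omega}1_Y\big\|_\infty\le\int\log\lambda\,d\mathbb P-c .$$

*Proof.* Put $q=1-e^{-1}$, so that $e^{-1_a}=1-q1_a$. Enlarge $M\ge1$ and choose $E'\subset E$ of positive measure on which
$$\|1_Yh_\omega\|_L\le M,\qquad\mu_\omega(Y)\le M,\qquad q\,\mu_\omega(1_ah_\omega)\ge1/M .$$

Let $N$ be an integer to be fixed below, and put $\sigma=s^N$. Consider visit times $0=n_0<\dots<n_k=n$ of $\omega$ to $E'$, with gaps at least $N$. Write $\hat{\mathcal L}_{i,j}$ for the normalised operator from time $n_i$ to time $n_j$, and $h_j,\mu_j$ for the objects at time $n_j$. Define
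$$g_0=1_Y,\qquad g_{j+1}=\hat{\mathcal L}_{j,j+1}\big((1-q1_a)g_j\big).$$
This applies the penalty only at the times $n_j$. Therefore $\Lambda_n^{-1}\mathcal L^n_{\varphi-1_a,\omega}1_Y\le g_k$. By induction,
$$g_j=\hat{\mathcal L}_{0,j}1_Y-q\sum_{i<j}\hat{\mathcal L}_{i,j}(1_ag_i),\qquad p_j:=\mu_j(g_j)=\mu_0(Y)-q\sum_{i<j}\mu_i(1_ag_i)\ge0 .$$

Put $u_j=\|1_Yg_j\|_L$ and $t_j=\sum_{i<j}\sigma^{j-i}u_i$. Apply (4) to each term and use $\|1_ag_i\|_L\le2u_i$. For $j\ge1$ we obtain
$$\|1_Y(g_j-p_jh_j)\|_L\le3Mt_j,\qquad\text{and hence}\qquad u_j\le Mp_j+3Mt_j .$$
Since $p_{j+1}=p_j-q\mu_j(1_ag_j)$ and $t_{j+1}=\sigma(t_j+u_j)$, it follows that, entrywise,
$$\begin{pmatrix}p_{j+1}\\t_{j+1}\end{pmatrix}\le\begin{pmatrix}1-1/M&3M^2\\ \sigma M&4\sigma M\end{pmatrix}\begin{pmatrix}p_j\\t_j\end{pmatrix}.$$
At $\sigma=0$ this matrix has spectral radius $1-1/M$. Fix $N$ so large that the spectral radius is still less than $1$. Since $p_1\le M$ and $t_1\le2$, we get $u_k\le M'\rho^k$, with deterministic $M'$ and $\rho\in(0,1)$.

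Given a large visit time $n$, take for the $n_j$ every $N$-th visit to $E'$ up to time $n$, and move the last one to $n$. Then $k/n\to\mathbb P(E')/N$. Since $\frac1n\log\Lambda_n\to\int\log\lambda\,d\mathbb P$, the lemma follows. ∎

Now assume condition 3 of Theorem A, and let $a$ be any state. Then (4) holds with $Y$ the whole fibre and $E=\Omega_a\cap\{C\le M\}$, for large $M$. We have $\mathcal L^n_{\{a\},\omega}1\le\mathcal L^n_{\varphi-1_a,\omega}1$ and $\Lambda_n\le A_n$. So Lemma 5 gives
$$\chi_{\{a\}}<\int\log\lambda\,d\mathbb P\le\chi .$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We use the following observation. It follows from the definition of pressure by passing, for each $p'>p$, to a subset of $E$ on which $\sup\{e^{-p'n}Z_n(\omega):\theta^n\omega\in E\}$ is bounded.

**(O)** Let $E\subset\Omega_a$ have positive measure. Suppose that for almost every $\omega\in E$, along the returns of $\omega$ to $E$, all $Z_n(\omega)$ are finite and $\limsup\frac1n\log Z_n(\omega)\le p$. Then $P(\varphi)\le p$.

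**Lemma 6.**

*(a) $P(\varphi)=\inf\{p:\ \mathcal L_\omega V_\omega\le e^pV_{\theta\omega}\text{ almost surely for some weight }V\}$. In particular, $P(\varphi)$ does not depend on $a$.*

*(b) Let $P(\varphi)<\infty$, and let $E_0\subset\Omega_a$ have positive measure. Suppose that for almost every $\omega\in E_0$, the sequence $\frac1n\log Z_n(\omega)$ tends to a constant $p_0\in[-\infty,\infty]$ along the returns to $E_0$. Then $P(\varphi)=p_0$. The same holds if the supremum defining $Z_n$ is replaced by the infimum over $[a]$, or by the value at a point of $[a]$.*

*Proof.* (a) If $V$ is a weight with $\mathcal L_\omega V_\omega\le e^pV_{\theta\omega}$, then
$$Z_n(\omega)\le e^{pn}\,\frac{\sup_{[a]}V_{\theta^n\omega}}{\inf_{[a]}V_\omega}.\tag{13}$$
Hence $P(\varphi)\le p$.

Conversely, let $p>P(\varphi)$. Choose $E$ and $M$ for which (3) holds with some $p'<p$, and define
$$V_\omega=\sum_{n\ge0}e^{-pn}\,1_E(\theta^{-n}\omega)\,\mathcal L^n_{\theta^{-n}\omega}1_a\in[0,\infty].$$
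Then $\mathcal L_\omega V_\omega\le e^pV_{\theta\omega}$. By (5), $V_\omega(x)\le e^{K(\omega)d(x,y)}V_\omega(y)$ whenever $x_0=y_0$. It remains to show that $0<V<\infty$.

By (3), $V_\omega$ is finite on $[a]$ for $\omega\in E$. For general $\omega$ and $b\in W_\omega$, choose $n\ge N_{ba}(\omega)$ with $\theta^n\omega\in E$. Then $\mathcal L^n_\omega V_\omega\le e^{pn}V_{\theta^n\omega}<\infty$ on $[a]$. By (Mix), $V_\omega$ is finite at a point of $[b]$, and hence on all of $[b]$.

Finally, choose $N$ with $\mathbb P(E\cap\{N_{ab}\le N\})>0$. Some $\theta^{-n}\omega$ with $n\ge N$ lies in this set, and the corresponding term of $V_\omega$ is positive on $[b]$. So $V$ is a weight.

(b) By (a) and (13), all $Z_n$ are finite. Thus (O) gives $P(\varphi)\le p_0$. For $p>P(\varphi)$, apply (13) along the returns to a positive-measure subset of $E_0$ on which $\sup_{[a]}V$ is bounded. This gives $p_0\le p$. For the last assertion, first shrink $E_0$ so that $K$ is bounded on it, and use (5). ∎

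We now prove the theorem. The implication 2 ⇒ 1 is trivial.

**1 ⇒ 3.** Choose a real $p$ with $P(\varphi-1_F)<p<P(\varphi)$. Lemma 6(a), applied to $\varphi-1_F$, gives a weight $V$ with
$$\mathcal L_\omega(e^{-1_F}V_\omega)\le e^pV_{\theta\omega}.$$
Put
$$\psi_\omega=\varphi_\omega+\log V_\omega-\log V_{\theta\omega}\circ T .\tag{14}$$
This potential satisfies (Höl), with constant $\kappa+\kappa_V+r^{-1}\kappa_V\circ\theta$. Its operator is $\mathcal L_{\psi,\omega}f=\mathcal L_\omega(V_\omega f)/V_{\theta\omega}$. Therefore
$$\mathcal L_{\psi,\omega}1\le e^{p+1},\qquad\mathcal L_{\psi,\omega}1_{F^c}\le e^p .$$
So $\psi$ satisfies (Int), and $\chi_F(\psi)\le p$. On the other hand,
$$Z_n(\omega)\le\|\mathcal L^n_{\psi,\omega}1\|_\infty\,\frac{\sup_{[a]}V_{\theta^n\omega}}{\inf_{[a]}V_\omega},$$
so (O) gives $P(\varphi)\le\chi(\psi)$. Thus $\chi_F(\psi)<\chi(\psi)$.

By Theorem A, $\psi$ has a spectral gap with weight $1$, with a triple $(\lambda,h^\psi,\mu^\psi)$. The triple $(\lambda,Vh^\psi,V^{-1}\mu^\psi)$ then gives $\varphi$ a spectral gap with weight $V$.

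**3 ⇒ 4, for every state $a$.** Take $E\subset\Omega_a$ of positive measure on which $C$, $\|1_aV\|_L$ and $\|1_a/V\|_L$ are bounded. Then (2) implies (4).

**Condition 4 for a state $a$ implies $P(\varphi-1_a)<P(\varphi)$.** Shrink $E$ so that $\mu_\omega[a]$ and $h_\omega|_{[a]}$ lie between two positive constants on $E$. Apply (4) to $f=1_a$. Along the returns to $E$, the ratio $Z_n/\Lambda_n$ is bounded above, and it is bounded away from $0$ for large $n$. By (O) and Lemma 6(b),
$$P(\varphi)=\int\log\lambda\,d\mathbb P .$$
Lemma 5 with $Y=[a]$, together with (O) for $\varphi-1_a$, gives $P(\varphi-1_a)<P(\varphi)$.

The last two steps prove both 4 ⇒ 1 and 3 ⇒ 2. ∎

## 7. Proofs of the corollaries

**Proof of Corollary C.** (i) We have $\chi_F\le\int\log\|\mathcal L_\omega1_{F^c}\|_\infty\,d\mathbb P$. As $F\uparrow\mathbb N$, this integral tends to $-\infty$, by (Int) and monotone convergence. So Theorem A applies.

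Now let $\omega$ be as in (BI), and choose points $\xi_b\in[b]$ for $b\in I\cap W_{\theta\omega}$. Then
$$\sum_{a\in W_\omega}\sup_{[a]}e^{\varphi_\omega}\le e^{\operatorname{var}_1\varphi_\omega}\sum_{b}\mathcal L_\omega1(\xi_b)<\infty .$$
The tails of this series bound $\|\mathcal L_\omega1_{F^c}\|_\infty$.

(ii) Put $\tilde\varphi=\varphi+\log h-\log h\circ T-\log\lambda$. It satisfies (Höl), and its operator satisfies $\tilde{\mathcal L}_\omega1=1$. So $\chi(\tilde\varphi)=0$.

For $\omega$ as in (BP), the function $e^{\varphi_\omega}h_\omega$ is bounded away from $0$ on $\{x_0\in I\}$. Hence $\inf\mathcal L_\omega(1_Ih_\omega)>0$. As $h_{\theta\omega}$ is bounded, $\inf\tilde{\mathcal L}_\omega1_I>0$. Therefore
$$\chi_I(\tilde\varphi)\le\int\log\|\tilde{\mathcal L}_\omega1_{I^c}\|_\infty\,d\mathbb P<0 .$$
Theorem A applies to $\tilde\varphi$, and by uniqueness its triple is $(1,1,h\mu)$. This is (2) for $\varphi$ with $V=h$.

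We also saw that $\inf h_{\theta\omega}>0$ with positive probability. If $\inf\mathcal L_\omega1>0$ almost surely, the event $\{\inf h_\omega>0\}$ is forward invariant, so it has full measure. Then $1/h_\omega\in\mathcal B_\omega$, and (1) follows. ∎

**Proof of Corollary D.** (i) Invariance follows from the eigenvalue equations. The correlation equals
$$\mu_{\theta^n\omega}\Big(g\cdot\big(\hat{\mathcal L}^n_\omega(fh_\omega)-\mu_\omega(fh_\omega)h_{\theta^n\omega}\big)\Big).$$
The estimate follows from (2), the normalisation $\mu(V)=1$, and the temperedness of $\|h/V\|_L$.

For an invariant set with fibres $B_\omega$, the number $\nu_\omega(B_\omega)$ is a constant $t$. Taking $g=1_{B_{\theta^n\omega}}$ and letting $n\to\infty$ gives $\nu_\omega(f1_{B_\omega})=t\nu_\omega(f)$ for all $f\in\mathcal B_\omega$. Hence $t\in\{0,1\}$.

(ii) Birkhoff's theorem and (O) give $P(\psi)\le P(\varphi)+\int\|\varphi_\omega-\psi_\omega\|_\infty\,d\mathbb P$. So the strict inequality defining SPR persists under small perturbations.

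(iii) Let $\tau_k$ be the $k$-th return time to $E$. For $\psi$ satisfying (Höl) and $\varphi\le\psi\le\varphi+1$, put
$$y_k^\psi=\log\inf_{[a]}\mathcal L^{\tau_k}_{\psi,\omega}1_a .$$
This sequence is superadditive over the induced map, and $(y_1^\psi)^-$ is integrable. Kingman's theorem, Kac's formula and Lemma 6(b) give
$$P(\psi)=\sup_k\frac1k\int_Ey^\psi_k\,d\mathbb P>-\infty .$$

As $F\uparrow\mathbb N$, the functions $\mathcal L^n_{\varphi+\varepsilon1_F,\omega}1_a$ increase to $\mathcal L^n_{\varphi+\varepsilon,\omega}1_a$. By (5), the convergence is uniform on $[a]$. Monotone convergence now gives $P(\varphi+\varepsilon1_F)\uparrow P(\varphi)+\varepsilon$. For large $F$, the potential $\psi=\varphi+\varepsilon1_F$ therefore satisfies $P(\psi)>P(\varphi)\ge P(\psi-1_F)$. ∎

## 8. Two examples

In both examples the ergodic base is arbitrary.

**A sharp transition.** On the alphabet $\mathbb N=\{1,2,\dots\}$, allow the transitions $1\to n$ and $n+1\to n$ for all $n\ge1$. Let $\xi$ be a bounded random variable and $t\in\mathbb R$. Put
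$$\varphi_\omega=\xi(\omega)+t\ \text{ on }[1],\qquad\varphi_\omega=2\log\frac{n-1}n\ \text{ on }[n],\ n\ge2 .$$
An excursion of length $m$ from the letter $1$ has weight $e^{\xi+t}m^{-2}$, so this is a disordered pinning model. It satisfies all hypotheses of [16] except big images. It is not locally compact, so [12] does not apply either.

Here $\chi_{\{1\}}=0$. The exponent $\chi$ is continuous and nondecreasing in $t$, and the constant path gives $\chi\ge t+\int\xi\,d\mathbb P$. If $e^{t+\sup\xi}\sum_m m^{-2}\le1$, decomposing by the first and last visits to $1$ gives $\mathcal L^n_\omega1\le1+n^2$, and so $\chi=0$.

By Theorem A, there is a finite $t_c$ such that a spectral gap with weight $1$ holds exactly when $t>t_c$. Thus big images cannot simply be deleted from [16], and Theorem A gives the exact replacement. For pinning models, exponential decay of correlations in the localised phase was proved for independent disorder in [7] and for a class of correlated Gaussian disorders in [6].

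**A weight can be necessary.** Let $p_\omega\in(0,1)$ be measurable, with $\int p\,d\mathbb P<1/2$. Allow the words $x_0x_1$ with $x_0=x_1+1$ or $x_0=\max(x_1-1,1)$. Let $e^{\varphi_\omega}$ equal $p_\omega$ in the first case and $1-p_\omega$ in the second. This is a reflected random walk whose drift points to the origin on average. It has neither big images nor big preimages.

We have $\chi_F=\chi=0$ for every finite $F$, so there is no gap with weight $1$. Now take $V(x)=e^{tx_0}$ with $t>0$, and define $\psi$ by (14). Then $\mathcal L_{\psi,\omega}1\le e^t$. Also $\mathcal L^n_{\psi,\omega}1\ge1$ on $[1]$, so $\chi(\psi)\ge0$. For small $t$, Jensen's inequality gives
$$\chi_{\{1\}}(\psi)\le\int\log\big(p\,e^t+(1-p)e^{-t}\big)\,d\mathbb P<0 .$$
By Theorem A applied to $\psi$, the potential $\varphi$ has a spectral gap with weight $V$.

## References

1. J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Thermodynamic formalism for random weighted covering systems*, arXiv:2002.11421.
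2. T. Bogenschütz, V. M. Gundlach, *Ruelle's transfer operator for random subshifts of finite type*, Ergodic Theory Dynam. Systems 15 (1995), 413–447.
3. V. Cyr, O. Sarig, *Spectral gap and transience for Ruelle operators on countable Markov shifts*, Comm. Math. Phys. 292 (2009), 637–666.
4. M. Denker, Y. Kifer, M. Stadlbauer, *Thermodynamic formalism for random countable Markov shifts*, Discrete Contin. Dyn. Syst. 22 (2008), 131–164.
5. R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.
6. G. Giacomin, A. Legrand, M. Zamparo, *The localized phase of pinning models with correlated Gaussian disorder*, arXiv:2604.01137.
7. G. Giacomin, F. L. Toninelli, *The localized phase of disordered copolymers with adsorption*, ALEA 1 (2006), 149–180.
8. Y. Hafouta, *Effective geometric ergodicity for Markov chains in random environment*, arXiv:2601.00467.
9. J. F. C. Kingman, *Subadditive ergodic theory*, Ann. Probab. 1 (1973), 883–909.
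10. Y. Kifer, *Thermodynamic formalism for random transformations revisited*, Stoch. Dyn. 8 (2008), 77–102.
11. M. Ligonnière, *Ergodic behavior of products of random positive operators*, arXiv:2312.12088.
12. V. Mayer, M. Urbański, *Countable alphabet random subshifts of finite type with weakly positive transfer operator*, arXiv:1505.05645.
13. D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979), 27–58.
14. O. Sarig, *Phase transitions for countable Markov shifts*, Comm. Math. Phys. 217 (2001), 555–577.
15. M. Stadlbauer, *On random topological Markov chains with big images and preimages*, Stoch. Dyn. 10 (2010), 77–95; corrected version arXiv:0904.4630.
16. M. Stadlbauer, *Coupling methods for random topological Markov chains*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1312.6033.
17. J. M. Swart, *Necessary and sufficient conditions for a nonnegative matrix to be strongly R-positive*, arXiv:1709.09459.
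18. D. Vere-Jones, *Ergodic properties of nonnegative matrices I*, Pacific J. Math. 22 (1967), 361–386.
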